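# On the network size required by Koopman operator approximations to match neural ordinary differential equations in forecasting chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extended dynamic mode decomposition with dictionary learning (EDMD-DL) is known to behave like a neural ordinary differential equation (ODE) when its prediction is projected to the state space after every timestep. This work determines how rarely the projection can be applied and what it costs to omit it. We consider analytic flows with Kolmogorov–Sinai entropy $h>0$ per timestep, forecasts over $T$ steps at a small fixed tolerance, and networks of fixed depth with parameters as large as $\exp(T^{O(1)})$. A neural ODE needs only a width polynomial in $T$. We prove that EDMD-DL with a projection every $p$ steps achieves this if and only if $p=O(\log T)$. Without projection, the smallest possible product of the hidden-layer widths lies between $e^{hT/d_u}$ and $e^{hT}$ to leading exponential order, where $d_u$ is the number of positive Lyapunov exponents. The two exponents coincide for three-dimensional flows, including the Lorenz attractor. The lower bound holds for every training procedure and for nonlinear decoders, and it has a counterpart for event-triggered projection.

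> Koopman models forecast a nonlinear system by lifting its state to a set of features and advancing those features with a matrix. On chaotic systems they work far better if the features are regularly recomputed from the predicted state, although this sacrifices linearity. We measure what is gained in exchange. A chaotic system produces information at a fixed rate, while one evaluation of a network can supply only an amount of information proportional to the logarithm of its width. For the Lorenz system this balance is asymptotically exact: the longest achievable linear forecast, measured in Lyapunov times, is the sum of the logarithms of the layer widths.

## I. Introduction

Neural ODEs [1] and EDMD-DL [2] are two widely used ways of building a forecasting model from data. The first learns a vector field. The second learns a dictionary of observables and a matrix that advances them. Buzhardt, Constante-Amores, and Graham [3] showed that EDMD-DL with a state space projection at every step is a neural network representation of the flow map, and that its continuous-time form is a neural ODE. In their experiments on chaotic systems, the projected model performed comparably to neural ODEs, while linear time evolution failed.

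That equivalence concerns model structure and a projection interval of one step. It leaves open whether a better dictionary of similar size could make linear evolution competitive, and how far the interval can be extended. Periodic projection has been studied numerically by Constante-Amores et al. [4] and Fathi et al. [5]. Event-triggered rules have been proposed by van Goor et al. [6] and Nagdi et al. [7].

Existing Koopman theory does not settle these questions. Korda and Mezić [8] proved that linear predictions converge on each fixed horizon as the dictionary grows, and Abuduweili et al. [9] gave error estimates in terms of the latent dimension. On the other hand, a finite dictionary containing the state cannot close exactly on a chaotic system [10,11]. Böger et al. [11] also derived an identity for the difference between linear and projected predictions. None of these results determines how large an approximate model must be.

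The closest size bounds come from the study of depth in neural networks. Telgarsky [12], Chatziafratis et al. [13], and Sanford and Chatziafratis [14] showed that iterates of certain chaotic maps require exponential width at fixed depth. Bu, Zhang, and Luo [15] expressed such a bound through topological entropy, for uniform approximation at a tolerance that depends on the iterate. These bounds concern interval maps and piecewise polynomial activations. They do not cover the flows or the smooth GELU activation used in Ref. [3].

In this work, we prove lower and upper bounds for analytic flows in any dimension, with a tolerance independent of the horizon. They show that EDMD-DL shares the polynomial size of neural ODEs exactly when the projection interval is at most logarithmic in the horizon. When there is one unstable direction, they also give the exact exponential cost of fully linear evolution.

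Section II defines the models and states the published results that we use. Section III derives the bounds. Section IV combines them into the main result, Theorem 3, and discusses the two systems studied in Ref. [3].

## II. Preliminaries

Let $\dot x=f(x)$, with $f$ real analytic on $\mathbb R^n$, and let $X$ be a compact invariant set. Write $F$ for the flow map over the sampling time $\tau$, and $x_t=F^t(x)$ for integer $t$. Initial conditions are drawn from an $F$-invariant ergodic probability measure $\mu$ on $X$.

We denote the entropy of $(F,\mu)$ by $h$, the topological entropy of $F|_X$ by $h_{\rm top}$, and the number of positive Lyapunov exponents, with multiplicity, by $d_u$. Then $h\le h_{\rm top}<\infty$, and Ruelle's inequality gives $d_u\ge1$ when $h>0$. Logarithms are natural and $|\cdot|$ is the maximum norm.

A *Koopman model* consists of a dictionary $\Psi:\mathbb R^n\to\mathbb R^k$, a matrix $K$, and a map $\mathcal P:\mathbb R^k\to\mathbb R^n$. Both maps are feedforward networks, possibly with skip connections. The activation is the GELU, $\sigma(u)=u\Phi(u)$, where $\Phi$ is the standard normal distribution function. In an *EDMD-DL model*, the first $n$ entries of $\Psi(x)$ are $x$, and $\mathcal P$ reads them off. A general $\mathcal P$ gives a Koopman autoencoder.

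Let the two networks have $\ell$ hidden layers in total, of widths $w_1,\dots,w_\ell$, and set

$$\Omega=w_1w_2\cdots w_\ell .$$

Let $B\ge e^2$ bound $k$ and the absolute values of all weights, biases, and entries of $K$. With projection interval $p$, the forecast is

$$\hat x_0=x,\qquad \hat x_{bp+j}=\mathcal P\big((K^{\mathsf T})^j\Psi(\hat x_{bp})\big),\qquad b\ge0,\quad 1\le j\le p. \tag{1}$$

Over a horizon $T$, the case $p=1$ is the projected model of Ref. [3], and $p=T$ is linear time evolution. A forecast is *$\delta$-accurate up to $T$* if

$$\mu\{x:|\hat x_t-x_t|>\delta\}\le\delta\qquad(1\le t\le T). \tag{2}$$

By Markov's inequality, a sufficiently small ensemble-averaged error of the kind reported in Ref. [3] implies Eq. (2). Constants $C$, and those implicit in $O(\cdot)$, may depend on the system, the depth, and the tolerances. They do not otherwise depend on the model, or on $T$ or $p$.

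We use two published results. The first is Warren's bound, in the form that allows zeros [16,17]: $S\ge1$ polynomials of degree at most $\Delta\ge1$ in $d$ real variables take at most

$$(8e\Delta S)^d \tag{3}$$

sign patterns in $\{-,0,+\}^S$.

The second is due to Ledrappier, Strelcyn, and Young [18,19]. For an ergodic measure of a $C^2$ diffeomorphism of a compact manifold, with $d_u\ge1$, there is a measurable partition $\xi$ such that

$$F^{-1}\xi\ \text{refines}\ \xi,\qquad H(F^{-1}\xi\mid\xi)=h, \tag{4}$$

and almost every atom is a relatively compact subset of a $d_u$-dimensional unstable manifold. This applies here after cutting off $f$ away from $X$ and regarding it as a vector field on a torus.

The local unstable manifolds are real analytic. Indeed, the unstable manifold theorem [20] applies to the holomorphic extension of $F$ near $X$. The tangent spaces of the resulting manifold consist of the vectors contracted exponentially in backward time, so they are complex subspaces. The manifold is therefore complex, and its real points form the real unstable manifold.

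Call $\varphi([-1,1]^d)\subset\mathbb R^n$ an *$M$-disc* of dimension $d$ if $\varphi$ is holomorphic and bounded by $M$ on $\{v\in\mathbb C^d:|v|<2\}$. By compactness, the part of almost every atom of $\xi$ lying in $X$ is covered by at most $M$ such discs of dimension $d_u$, for some $M$ depending on the atom.

## III. Network size requirements

We will use three elementary properties of the GELU. It is $2$-Lipschitz on $\mathbb R$. It satisfies $|\sigma(u)-u_+|\le e^{-u^2/2}$ there, where $u_+=\max(u,0)$. It is also entire, with $|\sigma(u)|\le2|u|$ for $|\operatorname{Im}u|\le1$.

### A. Neural ODEs

We begin with the standard construction of monomials by finite differences of the activation [21], keeping track of the weights.

**Lemma 1.** *Fix $R\ge1$. For even $r\ge2$ and $0<\zeta<1$, one hidden layer of $(r+1)^{n+1}$ neurons approximates all monomials of degree at most $r$ within $\zeta$ on $|y|\le R$. Its parameters are bounded by the exponential of a polynomial in $r$ and $\log(1/\zeta)$.*

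*Proof.* Write a monomial as $v_1\cdots v_r$, with each $v_i\in\{1,y_1,\dots,y_n\}$. For $\theta>0$,

$$\sum_{I\subset\{1,\dots,r\}}(-1)^{r-|I|}\sigma\Big(\theta\sum_{i\in I}v_i\Big)=\theta^r v_1\cdots v_r\int_{[0,1]^r}\sigma^{(r)}\Big(\theta\sum_i t_iv_i\Big)\,dt .$$

Over all monomials, at most $(r+1)^{n+1}$ different neurons occur on the left. The Taylor series of $\sigma$ gives $|\sigma^{(r)}(0)|=r\,(r-3)!!/\sqrt{2\pi}>1/2$. Cauchy's estimate gives $|\sigma^{(r+1)}|\le4(r+1)!$ on $[-1,1]$.

Division by $\theta^r\sigma^{(r)}(0)$ therefore recovers the monomial within $8r(r+1)!R^{r+1}\theta$, provided $\theta rR\le1$. Choose $\theta$ to make this error bound equal to $\zeta$. The output weights are then at most $2^{r+1}\theta^{-r}$. ∎

On a box containing a neighborhood of $X$, a truncated Chebyshev series of degree $O(\log(1/\zeta))$ approximates $f$ within $\zeta$. Its monomial coefficients are at most $\zeta^{-O(1)}$. By Gronwall's inequality, a vector field error of $\delta e^{-CT}$ keeps the forecast within $\delta$ for $T$ steps.

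Lemma 1 thus gives a $\delta$-accurate neural ODE of width $O(T^{n+1})$, with parameters at most $\exp(T^{O(1)})$. If $f$ is polynomial, the width is independent of $T$. The identity $\sigma(u)-\sigma(-u)=u$ allows any further layers to be added.

### B. Linear time evolution between projections

The powers of $K$ may grow rapidly, so a linear model can be very sensitive to its initial condition. Its limitation is the number of different trajectories it can produce.

Let $\alpha$ be a partition of $\mathbb R^n$ into boxes by finitely many axis-parallel hyperplanes. We say that a word $(Y_1,\dots,Y_p)\in\alpha^p$ *matches* $x$ if

$$\operatorname{dist}\big(\mathcal P((K^{\mathsf T})^t\Psi(x)),\,Y_t\big)\le\delta\qquad(1\le t\le p).$$

Set $Z=p\log(\Omega B)$. The following count combines an approximation of the activation with the layerwise argument of Bartlett, Maiorov, and Meir [22].

**Lemma 2.** *Let $U$ be an $M$-disc of dimension $d$, or let $U=\mathbb R^n$ and $d=n$. There is a list of at most $\Omega^dZ^C$ words such that every $x\in U$ is matched by one of them. Here $C$ depends only on $n,\ell,\alpha,\delta$, and $M$.*

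*Proof.* For each integer $N\ge1$, there is a piecewise polynomial $\sigma_N$, with $O(N)$ pieces of degree $O(N)$, such that $|\sigma-\sigma_N|\le e^{-N}$ on $\mathbb R$. To obtain it, use $u_+$ outside $[-2N,2N]$. On each unit interval inside, use the Taylor polynomial at the midpoint, whose error at degree $j$ is at most $2(2N+1)2^{-j}$.

The first $p$ predictions are the outputs of a single network, formed from $\Psi$ and $p$ parallel copies of $\mathcal P$. The powers of $K$ are absorbed into its weights. This network has $\ell$ hidden layers of widths at most $pw_i$, and parameters at most $e^{CZ}$. Its Lipschitz constant is therefore at most $e^{CZ}$.

Applying $|\sigma(u)-\sigma_N(u')|\le2|u-u'|+e^{-N}$ layer by layer shows that replacing $\sigma$ by $\sigma_N$ changes the outputs by at most $e^{CZ-N}$, uniformly on $\mathbb R^n$. If $U$ is a disc, we also replace its parametrization $\varphi(v)$ by the Taylor polynomial of degree $N$, which moves the input by at most $M2^{-N}$. If $U=\mathbb R^n$, we take $x=v$. For a suitable $N=O(Z)$, the total change in the outputs is at most $\delta$.

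Now consider a set of values of $v$ on which every neuron before layer $i$ uses a fixed piece of $\sigma_N$. On this set, the inputs to layer $i$ are polynomials in $v$ of degree at most $Z^C$. The pieces used in layer $i$ are determined by comparing at most $pw_i$ such polynomials with $O(N)$ breakpoints. By Eq. (3), this divides the set into at most $w_i^dZ^C$ parts.

After $\ell$ layers there are at most $\Omega^dZ^C$ parts. On each, the $np$ outputs are polynomials of degree at most $Z^C$. Comparing them with the hyperplanes of $\alpha$ gives at most $Z^C$ words per part. These words form the required list. ∎

We next compare this count with the information in the true trajectories.

**Theorem 1.** *Suppose $h>0$. For every $\eta>0$ there is a $\delta>0$, and for every $\ell$ a constant $C$, with the following properties.*

*(a) If a Koopman model with projection interval $p\le T$ is $\delta$-accurate up to $T$, then*

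$$(h-\eta)\,p\le d_u\log\Omega+C\log\big(p\log(\Omega B)\big). \tag{5}$$

*(b) Suppose instead that the forecast consists of $q(x)$ stretches of linear evolution, each started by lifting some state. The restart times and states may be arbitrary measurable functions of $x$. If the forecast is $\delta$-accurate up to $T$, then*

$$\int q\,d\mu\ \ge\ \frac{(h-\eta)\,T}{n\log\Omega+C\log\big(T\log(\Omega B)\big)} . \tag{6}$$

*Proof.* Let $A_t$ be the box of $\alpha$ containing $x_t$. Equation (4), the chain rule for entropy, and invariance of $\mu$ give

$$\begin{aligned}ph=H(F^{-p}\xi\mid\xi)&\le H(A_1,\dots,A_p\mid\xi)+\sum_{t=1}^pH\big(F^{-t}\xi\mid F^{-(t-1)}\xi\vee F^{-t}\alpha\big)\\&=H(A_1,\dots,A_p\mid\xi)+p\,H(F^{-1}\xi\mid\xi\vee F^{-1}\alpha).\end{aligned}$$

Let $\alpha$ increase to the partition into points, using only hyperplanes of $\mu$-measure zero. Since $h<\infty$, the last conditional entropy tends to zero [23]. We can therefore fix $\alpha$, with $|\alpha|\ge2$, so that

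$$H(A_1,\dots,A_p\mid\xi)\ge(h-\eta/3)\,p\qquad\text{for all }p. \tag{7}$$

Let $E_t$ be the event that $|\hat x_t-x_t|>\delta$ or that $x_t$ lies within $2\delta$ of a hyperplane of $\alpha$. Outside $E_t$, the only box within $\delta$ of $\hat x_t$ is $A_t$. By Eq. (2) and invariance, $\mu(E_t)\to0$ as $\delta\to0$, uniformly in $t$ and in the model. Define the concave function

$$g(u)=-u\log u-(1-u)\log(1-u)+u\log|\alpha|,$$

and fix $\delta$ small enough that $g(\mu(E_t))\le\eta/3$.

For (a), consider an atom of $\xi$ whose part in $X$ is covered by at most $M$ $M$-discs. Let $\mu_x$ be its conditional measure. Combine the lists that Lemma 2 provides for these discs, and let $Y$ be the first matching word. Since $Y$ determines $A_t$ outside $E_t$, conditioning on the indicator of $E_t$ gives $H_{\mu_x}(A_t\mid Y)\le g(\mu_x(E_t))$. Hence

$$H_{\mu_x}(A_1,\dots,A_p)\le\log\big(M\Omega^{d_u}Z^C\big)+\sum_{t=1}^pg(\mu_x(E_t)). \tag{8}$$

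Choose $M$, independently of the model and of $p$, so that these atoms have outer measure at least $1-\eta/(3\log|\alpha|)$. Both sides of Eq. (8) are measurable, so it fails on a set of measure at most $\eta/(3\log|\alpha|)$. On that set we use the bound $p\log|\alpha|$. Integration and Jensen's inequality give

$$H(A_1,\dots,A_p\mid\xi)\le d_u\log\Omega+C\log Z+2\eta p/3 .$$

Together with Eq. (7), this proves Eq. (5).

For (b), apply Lemma 2 with $U=\mathbb R^n$ and $p=T$. Describe each stretch by its length and by the first word matching its starting state. This gives a string $Y$ of $q(x)$ symbols from an alphabet of size at most $T\Omega^nZ^C$. The lengths sum to $T$, so no such string is a proper prefix of another. Kraft's inequality then gives

$$H(Y)\le\log(T\Omega^nZ^C)\int q\,d\mu .$$

As before, $H(A_1,\dots,A_T)\le H(Y)+\eta T/3$. Removing the conditioning in Eq. (7) can only increase the entropy, and Eq. (6) follows. ∎

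The proof makes no assumption on the spectrum of $K$ or on how it was obtained. In particular, it covers continuous-time linear evolution, where $K$ is the exponential of a generator matrix. It also applies to ReLU and tanh networks, since these activations are Lipschitz and admit approximations $\sigma_N$ of the same kind.

### C. EDMD-DL with periodic projection

We now show that entropy also gives a sufficient size.

**Theorem 2.** *Fix $\ell\ge2$, $\eta>0$, and $0<\delta<1$. There is a $\gamma$ such that, for all large $T$ and every $1\le p\le T$, some EDMD-DL model with projection interval $p$ satisfies*

$$\mu\Big\{\max_{t\le T}|\hat x_t-x_t|>\delta\Big\}\le\delta,$$

*with $k=n(p+1)$, $\log B\le T^\gamma$, and*

$$w_1\le T^\gamma,\qquad w_2,\dots,w_\ell\le T^\gamma\exp\frac{(h_*+\eta)\,p}{\ell-1}. \tag{9}$$

*Here $h_*=h$ if $p=T$, and $h_*=h_{\rm top}$ otherwise.*

The dictionary will approximate the delay vector $(x,x_1,\dots,x_p)$, and $K$ will be a shift, as in delay-coordinate DMD [24]. The difficulty is to compute this vector with only $\ell$ layers of the stated widths. We do so by grouping trajectories according to their itineraries. For each itinerary, a polynomial of moderate degree represents many steps of the flow, and one layer can select the correct polynomial.

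After rescaling the state, $F$ is holomorphic on the complex unit neighborhood of $X$, with $\|DF\|\le L$ for some $L\ge2$. Fix integers $s,D\ge1$. For $c\in X$ and $j\le s$, the map $F^j$ is holomorphic and $L^j$-Lipschitz on $|y-c|\le L^{-s}$, and $|F^j(y)-F^j(c)|\le1$ there. Its Taylor polynomial $\mathsf T_{c,j}$ of degree $D$ at $c$ therefore satisfies

$$|\mathsf T_{c,j}(y)-F^j(y)|\le\varepsilon:=L^{-sD}\qquad\text{for }|y-c|\le L^{-2s}. \tag{10}$$

Given centers $c_0,\dots,c_{J-1}\in X$, define

$$G_0(y)=y,\qquad G_{is+j}=\mathsf T_{c_i,j}\circ G_{is}\qquad(0\le i<J,\ 1\le j\le s). \tag{11}$$

These polynomials have degree at most $D^J$, and $G_{is}$ depends only on $c_0,\dots,c_{i-1}$.

**Lemma 3.** *Let $x\in X$ and $t\le Js$. Suppose that $|x_{is}-c_i|\le L^{-3s}$ whenever $is<t$, and that $L^{Js}(|y-x|+\varepsilon)\le L^{-3s}$. Then*

$$|G_t(y)-x_t|+\varepsilon\le L^t(|y-x|+\varepsilon).$$

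*Proof.* Write $e_t=|G_t(y)-x_t|$, and suppose the bound holds at a time $is<t$. Then $G_{is}(y)$ and $x_{is}$ both lie within $2L^{-3s}\le L^{-2s}$ of $c_i$. Equation (10) gives $e_{is+j}+\varepsilon\le L^je_{is}+2\varepsilon\le L^j(e_{is}+\varepsilon)$. The result follows by induction. ∎

Lemma 3 requires itineraries at an exponentially fine resolution, so we must check that these are not too numerous. Call $E\subset X$ an *$(m,s)$-set* if $\operatorname{diam}F^t(E)\le L^{-3s}$ for $0\le t\le m$. The next lemma is a form of Yomdin's local complexity estimate for analytic maps [25]; see also Ref. [26] for a related result on local entropy. We include a proof of the version needed here.

**Lemma 4.** *There is a constant $C_0=C_0(n,L)$ such that, for all positive integers $m,s_0,s$, every $(m,s_0)$-set is a union of at most $\exp(C_0m/\sqrt{s_0}+C_0s)$ $(m,s)$-sets.*

*Proof.* We first divide an $(m,s)$-set $E$ into $(m,2s)$-sets. Take $J=\lceil\sqrt s\,\rceil$ and $D=J+8$. Split $[0,m]$ into at most $ms^{-3/2}+1$ blocks of length at most $Js$.

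On each block, apply Lemma 3 with centers on the orbit of one fixed point of $E$. For every $x\in E$, the polynomials $G_t$, evaluated at the true state at the start of the block, reproduce the orbit within $L^{-8s}\le L^{-6s}/4$. Their values lie within distance $1$ of the reference orbit.

Compare each coordinate with thresholds spaced $L^{-6s}/2$ apart over this range. This involves $O(JsL^{6s})$ polynomials in $n$ variables, of degree at most $(J+8)^J\le e^{Cs}$. By Eq. (3), there are at most $e^{Cs}$ sign patterns per block. Points with the same patterns on every block form an $(m,2s)$-set. Thus $\exp(Cm/\sqrt s+Cs)$ such sets suffice.

Apply this step at the scales $s_0,2s_0,4s_0,\dots$ until the desired scale is reached or passed. Both terms in the exponent sum as geometric series, which gives the result. ∎

*Proof of Theorem 2.*

*Counting itineraries.* Fix $s_0$ and $J$ so that $C_0/\sqrt{s_0}\le\eta/3$ and $C_0/J\le\eta/3$. Set

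$$s=\Big\lceil\frac{p}{(\ell-1)J}\Big\rceil,\qquad m=Js,\qquad\rho=L^{-3s},\qquad\kappa=\frac{\delta}{16nT},\qquad D=9T .$$

Then $p/(\ell-1)\le m\le p/(\ell-1)+J$. Each evaluation of the dictionary will consist of $\ell-1$ stages of $m$ timesteps. For large $T$, all times involved are at most $3T$, and

$$(2L)^{3T}\varepsilon\le\rho^T\le\min(\delta,\kappa\rho/2). \tag{12}$$

There is a set $X_m\subset X$ that is a union of at most $Ce^{(h_*+\eta/3)m}$ $(m,s_0)$-sets, chosen as follows. If $p<T$, the definition of topological entropy allows $X_m=X$. If $p=T$, we apply the Shannon–McMillan–Breiman theorem to a finite partition of diameter at most $L^{-3s_0}$. This gives $\mu(X_m)\to1$ as $m\to\infty$.

Partition $\mathbb R^n$ into a grid of half-open cubes of side $\rho$. By averaging over translations, we can position the grid so that the points within $\kappa\rho$ of its faces have measure at most $2n\kappa$. The *itinerary* of $x$ is the word $a=(a_0,\dots,a_{J-1})$ of cubes with $x_{is}\in a_i$. An $(m,s)$-set has at most $2^{nJ}$ itineraries. By Lemma 4, the set $\mathcal A$ of itineraries of points of $X_m$ satisfies

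$$|\mathcal A|\le Ce^{(h_*+\eta)m}\le C'\exp\frac{(h_*+\eta)\,p}{\ell-1}. \tag{13}$$

Call $x$ *good* if $x_0,\dots,x_{3T}$ are all farther than $\kappa\rho$ from the faces, and $x_t\in X_m$ at every time $t$ at which a stage starts. The first condition fails with probability at most $\delta/2$. The second always holds if $p<T$, and involves only $\ell-1$ times if $p=T$. For large $T$, the good points therefore have measure at least $1-\delta$.

*Recognizing an itinerary.* In each cube meeting $X$, fix a point of $X$ as its Taylor center. Equation (11) then assigns polynomials $G^a_t$ to every $a\in\mathcal A$. Let $z(a_i)$ be the midpoint of the cube $a_i$. Choose an even $\nu=O(T)$ with $nJ(1-\kappa)^\nu\le1/4$, and set

$$Q^a(y)=\sum_{i=0}^{J-1}\sum_{j=1}^n\Big[\frac2\rho\big(G^a_{is}(y)-z(a_i)\big)_j\Big]^\nu .$$

Suppose that $x$ is good and that a stage starts at time $t$ from a point $y$ satisfying

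$$|y-x_t|+\varepsilon\le(2L)^t\varepsilon . \tag{14}$$

Let $a$ be the itinerary of $x_t$. By Lemma 3 and Eq. (12), $G^a_{is}(y)$ is within $\kappa\rho/2$ of $x_{t+is}$. It is therefore within $(1-\kappa)\rho/2$ of $z(a_i)$.

If $b\in\mathcal A$ first differs from $a$ at index $i$, then $G^b_{is}=G^a_{is}$. The value of this polynomial at $y$ lies in the interior of $a_i$, and hence outside $b_i$. It follows that

$$Q^a(y)\le\tfrac14,\qquad Q^b(y)\ge1\quad(b\ne a). \tag{15}$$

For any real numbers $(g^b)_{b\in\mathcal A}$ and any $\Lambda\ge4\max_b|g^b|$, Eq. (15) implies

$$\sum_{b\in\mathcal A}\Big\{\big[g^b+\Lambda(\tfrac12-Q^b(y))\big]_+-\big[\Lambda(\tfrac12-Q^b(y))\big]_+\Big\}=g^a . \tag{16}$$

Indeed, both arguments are nonnegative for $b=a$, and both are nonpositive otherwise.

*Assembling the network.* All the $G^b_t$ and $Q^b$ have degree at most $\Delta=\nu D^J=T^{O(1)}$. Let $V_r(y)$ denote the vector of monomials of degree at most $r$. Suppose for the moment that the first layer supplies $V_{\Delta^{\ell-1}}$ exactly, and that the remaining layers use the activation $u_+$.

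For $1\le i\le\ell-1$, layer $i+1$ performs stage $i$. It receives $V_{\Delta^{\ell-i}}(y)$ and must return

$$G^a_1(y),\dots,G^a_m(y)\qquad\text{and}\qquad V_{\Delta^{\ell-i-1}}\big(G^a_m(y)\big).$$

Each required scalar has the form $g^a(y)$, where every $g^b$ is a polynomial of degree at most $\Delta^{\ell-i}$. Thus $g^b(y)$ and $Q^b(y)$ are linear functions of the layer's input, and Eq. (16) computes the scalar with $2|\mathcal A|$ neurons.

There are $T^{O(1)}$ such scalars. Predictions from earlier stages are carried forward using $u=u_+-(-u)_+$. Each of these layers therefore has width at most $T^{O(1)}|\mathcal A|$. Lemma 3 shows that Eq. (14) passes from one stage to the next.

By Cauchy's estimate, the absolute values of the coefficients of each Taylor polynomial sum to at most $\exp(T^{O(1)})$. This type of bound survives a fixed number of compositions with degrees $T^{O(1)}$, so it holds for all $g^b$ and $Q^b$. The points $y$ lie in a fixed bounded neighborhood of $X$. Hence $\Lambda$, all weights, and the Lipschitz constants of the layers can be bounded by $\exp(T^{O(1)})$.

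Now supply the first layer by Lemma 1, which requires width $T^{O(1)}$. Replace each $u_+$ by $\sigma(\Theta u)/\Theta$, with error at most $1/\Theta$. Taking $\Theta$ and $1/\zeta$ of size $\exp(T^{O(1)})$ changes the final outputs by at most $\varepsilon$ and preserves the bound on the weights.

Finally, let $\Psi(y)$ consist of $y$ and the first $p$ predicted states, and set

$$K^{\mathsf T}(z_0,z_1,\dots,z_p)=(z_1,\dots,z_p,0).$$

Suppose that Eq. (14) holds with $y=\hat x_t$ at a lifting time $t$, as it does at $t=0$. Then, for $1\le j\le p$,

$$|\hat x_{t+j}-x_{t+j}|+\varepsilon\le L^j(2L)^t\varepsilon+\varepsilon\le(2L)^{t+j}\varepsilon .$$

Thus Eq. (14) holds at the next lifting time as well. By Eq. (12), every good trajectory is predicted within $\delta$ up to time $T$. Equation (13) gives the widths in Eq. (9). ∎

## IV. Model comparison

### A. Model structures

Fix $\ell\ge2$. Call a family of Koopman models, one for each large $T$, *$\delta$-admissible* if the model for horizon $T$ is $\delta$-accurate up to $T$ and $\log B\le T^{O(1)}$. For linear time evolution, $p=T$, define

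$$\Gamma(\delta)=\inf_{\delta\text{-admissible families}}\ \limsup_{T\to\infty}\frac{\log\Omega}{T}.$$

This quantity is nondecreasing as $\delta$ decreases.

**Theorem 3.** *Suppose $h>0$.*

*(a) For all sufficiently small $\delta$, a $\delta$-admissible family with projection interval $p(T)\le T$ and widths polynomial in $T$ exists if and only if*

$$p(T)=O(\log T).$$

*(b) Without projection,*

$$\frac h{d_u}\le\lim_{\delta\to0}\Gamma(\delta)\le h .$$

*In particular, the limit equals $h$ when $d_u=1$. The lower bound also holds with $\liminf$ in place of $\limsup$. In both parts, the upper bounds are achieved by EDMD-DL models.*

*Proof.* If $p=O(\log T)$, Eq. (9) gives polynomial widths. Conversely, polynomial widths and Eq. (5), with $\eta=h/2$, give $hp/2\le C\log T$. This proves (a).

For $p=T$, multiplying the widths in Eq. (9) gives $\Omega\le T^{\ell\gamma}e^{(h+\eta)T}$. Since $\eta$ is arbitrary, $\Gamma(\delta)\le h$.

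For the lower bound, fix $\eta$ and take $\delta$ as in Theorem 1. If $\log\Omega\le hT$, the last term of Eq. (5) is $O(\log T)$, so $d_u\log\Omega\ge(h-\eta)T-O(\log T)$. If $\log\Omega>hT$, this inequality is immediate. Letting $T\to\infty$ and then $\eta\to0$ proves (b). ∎

A three-dimensional flow with $h>0$ always has $d_u=1$. The flow direction has exponent zero, and Ruelle's inequality for $F^{-1}$ forces a negative exponent. Table I summarizes the comparison.

**Table I.** Largest hidden-layer width for a horizon of $T$ steps, with $\ell$ hidden layers and $\log B\le T^{O(1)}$. The necessary widths hold for tolerances small enough in terms of $\eta$.

| Model | Necessary | Sufficient |
|---|---|---|
| Neural ODE | — | $O(T^{n+1})$ |
| EDMD-DL, projection every step | — | $T^{O(1)}$ |
| EDMD-DL, projection every $p$ steps | $T^{-O(1)}e^{(h-\eta)p/(d_u\ell)}$ | $T^{O(1)}e^{(h_{\rm top}+\eta)p/(\ell-1)}$ |
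| EDMD-DL, no projection | $T^{-O(1)}e^{(h-\eta)T/(d_u\ell)}$ | $T^{O(1)}e^{(h+\eta)T/(\ell-1)}$ |

### B. Lorenz system

At the classical parameter values $10$, $28$, and $8/3$, the Lorenz equations have a singular-hyperbolic attractor [27]. Its physical measure has exactly one positive Lyapunov exponent, $1/\tau_L$, and satisfies the entropy formula [28]. Thus $d_u=1$ and $h=\tau/\tau_L$. The flow is mixing [29], so $F$ is ergodic for every sampling time.

Let $t_*=T\tau$ be the horizon in physical time. By Theorem 3, the optimal size for linear time evolution is

$$w_1w_2\cdots w_\ell=\exp\Big[(1+o(1))\frac{t_*}{\tau_L}\Big], \tag{17}$$

where the limit $t_*\to\infty$ is followed by $\delta\to0$. The exponent is independent of the sampling time and of the depth $\ell\ge2$. Moving some layers into a nonlinear decoder cannot reduce it.

For four hidden layers of equal width, as used in Ref. [3], the required width lies between $e^{t_*/(4\tau_L)}$ and $e^{t_*/(3\tau_L)}$ to leading exponential order. Projection at every step reduces this to a polynomial in $t_*$. Since the vector field is quadratic, a neural ODE of constant width suffices.

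This example also shows that the factor $d_u$ in Theorem 3 cannot be improved in general. Consider $d$ uncoupled Lorenz systems with the product measure, which is again mixing. Then $d_u=d$ and $h=d\tau/\tau_L$. Running $d$ copies of the network of Theorem 2 in parallel, each with tolerance $\delta/d$, multiplies $\Omega$ only by $d^\ell$. The limit in Theorem 3(b) is therefore exactly $h/d_u$.

### C. Low dimensional shear flow model

The nine-mode model of Moehlis, Faisst, and Eckhardt [30] is also quadratic, so a neural ODE of constant width suffices on any compact invariant set. Its turbulence is transient at the parameters of Ref. [3], and the natural choice of $X$ is the chaotic saddle. Theorem 3 applies to any ergodic measure of positive entropy on that set. We do not prove that such a measure exists, so the conclusion for this model is conditional.

## V. Conclusions

We have extended the equivalence between projected EDMD-DL and neural ODEs into a statement about network size, and determined its range of validity. For analytic flows with positive entropy, polynomial size is achievable exactly when projections occur every $O(\log T)$ steps. Fully linear evolution requires exponential size. With one unstable direction, the exponent of the product of the widths is exactly the Kolmogorov–Sinai entropy. Adaptive projection does not change the order of the threshold: by Eq. (6), a model of polynomial size must lift the state at least a constant multiple of $T/\log T$ times on average.

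These results are asymptotic and concern what the models can represent. The lower bounds apply to every training procedure, but their constants are not explicit, and they do not by themselves explain the rapid failure of a particular trained network. The upper bounds use very large weights, and we do not claim that minimizing the EDMD-DL loss finds these networks. When $d_u>1$, it remains open which properties of the dynamics determine the exponent between $h/d_u$ and $h$.
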